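# Forcing a Linear Extension with a Small Poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical theorem states that for every finite poset $P$ and every linear extension $\prec$ of $P$, there is a finite poset $Q$ such that every linear extension of $Q$ contains a copy of $P$ ordered by $\prec$. We ask how large $Q$ must be. For graphs, the analogous quantity has been known to be polynomial since 1989, whereas the proofs that we know for posets give no polynomial bound. We show that $8n^3$ elements suffice for every poset with $n$ elements, by an explicit construction. We also prove that $\Omega(n^2/\log n)$ elements can be necessary. This is tight up to the logarithmic factor for posets with a bounded number of types of elements. Finally, we give an $\Omega(n^{3/2})$ lower bound for posets of height two.

## 1 Introduction

A partial order usually admits many linear extensions. Someone who must complete it to a full ranking can use this freedom to avoid unwanted patterns, and it is natural to ask whether any pattern can always be avoided. Nešetřil and Rödl [9] and Paoli, Trotter and Walker [11] showed that none can. For every finite poset $P$ and every linear extension $\prec$ of $P$, there is a finite *host* poset all of whose linear extensions contain an induced copy of $P$ in the order $\prec$. This fact is known as the *ordering property* of posets. It enters the computation of their Ramsey degrees [4], and ordering properties in general are used to identify universal minimal flows of automorphism groups [7].

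We are interested in the size of the host. The same question has been studied for graphs, where the host must contain a given ordered graph in every ordering of its vertices. After Nešetřil and Rödl [10] gave a probabilistic proof of existence, Rödl and Winkler [12] showed that $O(n^3\log^2 n)$ vertices suffice for every ordered graph on $n$ vertices. Brightwell and Kohayakawa [1] studied related questions for orientations.

The constructions for graphs scatter many nearly edge-disjoint copies of the pattern over a common vertex set. This does not carry over directly to posets, because transitivity combines relations from different copies and creates unwanted comparabilities. The usual route for posets passes through Ramsey theorems for products of chains. For instance, Fishburn and Graham [3] proved that every linear order on a large enough grid is lexicographic on some large subgrid, and Bucić, Sudakov and Tran [2] improved their bounds. However, a grid that contains $P$ has at least $2^{\dim P}$ elements, and the dimension of an $n$-element poset can be $\lfloor n/2\rfloor$. No improvement in the side length can therefore make this route polynomial. We are not aware of any earlier polynomial bound.

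In this paper, we prove that the smallest host has polynomial size. We do not determine the exponent in general: our results place it between $2$ and $3$.

In Section 3, we construct a host with at most $8n^3$ elements for every poset with $n$ elements. It uses only a two-dimensional grid, whatever the dimension of $P$. The grid controls when elements appear in a linear extension, and separate elements attached to its edges carry the relations of $P$.

Next, in Section 4, we consider posets whose elements fall into few types, such as disjoint unions of a few chains. With $s$ types, our construction needs only $O(sn^2)$ elements. We show that $\Omega(n^2/\log n)$ elements can be necessary already for two types, so the exponent is exactly $2$ for every fixed $s\ge2$.

Finally, in Section 5, we show that long chains are not the only reason for hosts to be large. Some posets of height two require hosts with $\Omega(n^{3/2})$ elements.

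## 2 Preliminaries

All posets are finite, and $[n]=\{1,\dots,n\}$. A *linear extension* of a poset $(P,<)$ is a linear order $\prec$ on $P$ such that $x<y$ implies $x\prec y$. We call the pair $(P,\prec)$ an *ordered poset*. The *height* of a poset is the number of elements in a longest chain.

**Definition 1.** A *copy* of an ordered poset $(P,\prec)$ in an ordered poset $(Q,\prec')$ is an injection $f:P\to Q$ such that for all $x,y\in P$,
$$x<y\iff f(x)<f(y)\qquad\text{and}\qquad x\prec y\iff f(x)\prec' f(y).$$
A poset $Q$ *forces* $(P,\prec)$ if $(Q,\prec')$ contains a copy of $(P,\prec)$ for every linear extension $\prec'$ of $Q$.

Let $R(P,\prec)$ be the smallest number of elements in a poset that forces $(P,\prec)$. Let $R(n)$ be the maximum of this quantity over all ordered posets with $n$ elements.

The next definition measures how much information is needed to recover the partial order from the linear order.

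**Definition 2.** A poset $B$ is a *template* for $(P,\prec)$ if there is a map $\varphi:P\to B$ such that for all $x\prec y$,
$$x<y\iff\varphi(x)\le_B\varphi(y).$$
We say that $(P,\prec)$ has *at most $s$ types* if it has a template with at most $s$ elements.

Any poset that contains $P$ as an induced subposet is a template for $(P,\prec)$. In particular, $P$ itself is one. Templates can be much smaller: if $P$ is a disjoint union of $s$ chains, then an antichain of size $s$ is a template for every choice of $\prec$.

We will use the following standard fact in Section 5.

**Lemma 1.** *Let $U$ be an induced subposet of $Q$. Every linear extension of $U$ is the restriction of a linear extension of $Q$.*

*Proof.* Let $\prec$ be a linear extension of $U$. It suffices to show that the union of the relations $<$ and $\prec$ has no directed cycle. A shortest cycle cannot have two consecutive $<$-steps, by transitivity. Hence each of its elements is incident to a $\prec$-step, and so lies in $U$. On $U$, every $<$-step is also a $\prec$-step. We obtain a cycle in $\prec$, which is impossible. ∎

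## 3 General Posets

In this section, we prove our main result.

**Theorem 1.** *Let $B$ be a nonempty poset and let $n\ge2$. There is a poset with*
$$(2n-2)^2+2(2n-3)(2n-2)\,|B|$$
*elements that forces every $n$-element ordered poset with template $B$. In particular, $R(n)\le 8n^3$.*

Let $h=2n-3$, and let $G=\{0,1,\dots,h\}^2$ with the coordinatewise order. A *rung* is a pair $e=(p,q)$ of points of $G$ with $q-p\in\{(1,0),(0,1)\}$. We write $\mathrm{lo}(e)=p$ and $\mathrm{hi}(e)=q$.

We group the rungs into $2h$ *ladders*, each consisting of parallel rungs $e_0,e_1,\dots,e_h$. For each $j\in[h]$,

- the ladder $X_j$ has the rungs $e_i=\big((i,j-1),(i,j)\big)$, and
- the ladder $Y_j$ has the rungs $e_i=\big((j-1,i),(j,i)\big)$.

Every rung belongs to exactly one ladder.

Within a ladder, the upper end of a rung is never below the lower end of a rung in the order of $G$. Nevertheless, every linear extension of $G$ must list many rungs of some ladder one after another. The proof compares the two incomparable corners of each unit square, an idea that we take from the two-dimensional case of Fishburn and Graham's work [3].

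**Lemma 2.** *For every linear extension $\prec$ of $G$, there are a ladder $e_0,\dots,e_h$ and indices $r_1<r_2<\dots<r_n$ such that*
$$\mathrm{hi}(e_{r_s})\prec\mathrm{lo}(e_{r_{s+1}})\qquad\text{for all } s\in[n-1].$$

*Proof.* Call $g\in[h]$ a *gap* of a ladder if $\mathrm{hi}(e_{g-1})\prec\mathrm{lo}(e_g)$. For $i,j\in[h]$, compare the points $(i-1,j)$ and $(i,j-1)$. If $(i-1,j)\prec(i,j-1)$, then $i$ is a gap of $X_j$. Otherwise, $j$ is a gap of $Y_i$.

The $2h$ ladders thus have $h^2$ gaps in total. Some ladder has at least $h/2=n-\frac32$ gaps, and hence at least $n-1$. Let $g_1<\dots<g_{n-1}$ be gaps of this ladder, and set $r_1=0$ and $r_{s+1}=g_s$ for $s\in[n-1]$.

We have $r_s\le g_s-1$, so $\mathrm{hi}(e_{r_s})\le\mathrm{hi}(e_{g_s-1})$ in $G$. Since $\prec$ extends the order of $G$, it follows that
$$\mathrm{hi}(e_{r_s})\preceq\mathrm{hi}(e_{g_s-1})\prec\mathrm{lo}(e_{g_s})=\mathrm{lo}(e_{r_{s+1}}). \qquad ∎$$

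We now describe the host $Q$. Its elements are the points of $G$, together with all pairs $(e,b)$ in which $e$ is a rung and $b\in B$. For a point $p$ we set $\mathrm{lo}(p)=\mathrm{hi}(p)=p$. For a pair $z=(e,b)$ we set $\mathrm{lo}(z)=\mathrm{lo}(e)$ and $\mathrm{hi}(z)=\mathrm{hi}(e)$.

For distinct $z,z'\in Q$, we declare that $z<z'$ if one of the following holds:

- **(R1)** $\mathrm{hi}(z)\le\mathrm{lo}(z')$ in $G$;
- **(R2)** $z=(e_i,b)$ and $z'=(e_{i'},b')$, where $e_i$ and $e_{i'}$ are rungs of the same ladder, $i<i'$, and $b\le_B b'$.

The point of the construction is that these two rules are already transitive, so no unwanted comparabilities arise.

**Lemma 3.** *The relation $<$ is a strict partial order on $Q$, and its restriction to $G$ is the coordinatewise order. Moreover, two elements on the rungs of the same ladder are comparable only through (R2).*

*Proof.* We first show that
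$$z<z'\quad\Longrightarrow\quad \mathrm{lo}(z)\le\mathrm{lo}(z')\ \text{ and }\ \mathrm{hi}(z)\le\mathrm{hi}(z'),\tag{1}$$
and that at least one of these two inequalities is strict.

Under (R2), the rung of $z'$ is a translate of the rung of $z$ by a positive multiple of a unit coordinate vector, so the claim is clear. Under (R1), we have
$$\mathrm{lo}(z)\le\mathrm{hi}(z)\le\mathrm{lo}(z')\le\mathrm{hi}(z').$$
If both inequalities in (1) were equalities, all four points would coincide. Then $z$ and $z'$ would be the same point of $G$, contrary to $z\ne z'$. This proves the claim, which implies that $<$ has no cycles.

For transitivity, suppose that $z<z'<z''$. Then $z\ne z''$, and there are three cases.

- If $z<z'$ holds by (R1), then (1) gives $\mathrm{hi}(z)\le\mathrm{lo}(z')\le\mathrm{lo}(z'')$. So $z<z''$ by (R1).
- If $z'<z''$ holds by (R1), then (1) gives $\mathrm{hi}(z)\le\mathrm{hi}(z')\le\mathrm{lo}(z'')$. Again $z<z''$ by (R1).
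- If both hold by (R2), then all three rungs lie in the unique ladder that contains the rung of $z'$. So $z<z''$ by (R2) and the transitivity of $B$.

On $G$ only (R1) applies, and it gives the coordinatewise order. Finally, in the ladder $X_j$ every upper end has second coordinate $j$ and every lower end has second coordinate $j-1$. Thus (R1) never applies to two elements on its rungs. The same holds for $Y_j$, using the first coordinate. ∎

The theorem follows by combining the two lemmas.

*Proof of Theorem 1.* There are $(h+1)^2$ points and $2h(h+1)$ rungs, so $Q$ has the stated number of elements.

Let $(P,\prec)$ have elements $x_1\prec\dots\prec x_n$, and let $\varphi:P\to B$ be as in Definition 2. Take any linear extension $\prec'$ of $Q$. Apply Lemma 2 to its restriction to $G$, and let $e_{r_1},\dots,e_{r_n}$ be the resulting rungs. Define
$$f(x_s)=\big(e_{r_s},\varphi(x_s)\big)\qquad\text{for } s\in[n].$$

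By (R1), each element $f(x_s)$ lies above the point $\mathrm{lo}(e_{r_s})$ and below the point $\mathrm{hi}(e_{r_s})$ in $Q$. Therefore
$$f(x_s)\prec'\mathrm{hi}(e_{r_s})\prec'\mathrm{lo}(e_{r_{s+1}})\prec' f(x_{s+1})$$
for all $s\in[n-1]$. So $f$ is injective and preserves the linear order.

Now let $s<t$. Neither $x_t<x_s$ nor $f(x_t)<f(x_s)$ can hold, since $\prec$ and $\prec'$ are linear extensions. By Lemma 3 and Definition 2,
$$f(x_s)<f(x_t)\iff\varphi(x_s)\le_B\varphi(x_t)\iff x_s<x_t.$$
Hence $f$ is a copy of $(P,\prec)$.

For the last statement, take $B=P$. The number of elements is then $8n^3-16n^2+4n+4\le 8n^3$. ∎

Since the host depends only on $B$ and $n$, one host can serve many patterns at once. For example, every $n$-element poset of dimension at most $d$ is an induced subposet of $[n]^d$. Taking $B=[n]^d$ gives a single poset with at most $12n^{d+2}$ elements that forces all such posets, with all of their linear extensions.

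## 4 Posets with Few Types

By Theorem 1, an $n$-element ordered poset with at most $s$ types has a host with at most $12sn^2$ elements. In this section, we show that the quadratic dependence on $n$ is necessary up to a logarithmic factor.

Let $A_m$ be the poset that consists of two chains $a_1<\dots<a_m$ and $b_1<\dots<b_m$, with every $a_i$ incomparable to every $b_j$. We give it the alternating linear extension
$$a_1\prec b_1\prec a_2\prec b_2\prec\dots\prec a_m\prec b_m.$$
This ordered poset has two types.

**Theorem 2.** *For every $m\ge3$,*
$$R(A_m,\prec)\ge\frac{m(m-1)}{16\ln m}.$$

The proof sorts the host lexicographically according to which of a few random elements lie above each element. Linear extensions built from the down-sets of randomly ordered elements were used by Füredi and Kahn [5] to bound dimension. Here the useful feature is that each random element can split a chain only once.

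*Proof.* Let $Q$ be a nonempty poset with $N<m(m-1)/(16\ln m)$ elements. In particular, $N\le m^2$. We construct a linear extension of $Q$ that has no copy of $(A_m,\prec)$.

For $x,y\in Q$, let
$$S(x,y)=\{z\in Q: x\le z\text{ and }y\not\le z\},$$
and call this set *large* if it has at least $m/2$ elements. Let $t=\lfloor m/2\rfloor$, and choose $z_1,\dots,z_t\in Q$ independently and uniformly at random. A given large set contains none of them with probability at most
$$\left(1-\frac m{2N}\right)^t\le\exp\left(-\frac{m(m-1)}{4N}\right)<m^{-4}\le N^{-2}.$$
There are at most $N^2$ large sets. By the union bound, we can fix $z_1,\dots,z_t$ so that every large set contains at least one of them.

Give each $x\in Q$ a *key* $\kappa(x)\in\{0,1\}^t$, whose $j$th coordinate is $0$ if $x\le z_j$ and $1$ otherwise. If $x<y$, then $\kappa(x)\le\kappa(y)$ in every coordinate. Hence we obtain a linear extension $\prec'$ of $Q$ by sorting the keys lexicographically and breaking ties according to any fixed linear extension.

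Suppose that $(Q,\prec')$ contains a copy of $(A_m,\prec)$, and identify the elements of $A_m$ with their images. Along the chain $a_1<a_2<\dots<a_m$, each of the $t$ coordinates of the key changes at most once. Since $t+2\le m$, there is an index $i\le t+1$ with $\kappa(a_i)=\kappa(a_{i+1})$. Elements with a given key are consecutive in $\prec'$, and $a_i\prec' b_i\prec' a_{i+1}$. Therefore
$$\kappa(a_i)=\kappa(b_i).$$

On the other hand, $S(a_i,b_i)$ contains $a_i,a_{i+1},\dots,a_m$. It thus has at least $m-t\ge m/2$ elements, and so contains some $z_j$. The $j$th coordinate of $\kappa(a_i)$ is then $0$, while that of $\kappa(b_i)$ is $1$. This is a contradiction. ∎

For odd $n=2m+1$, we can add an element at the top of one chain and place it last. The new ordered poset still has two types, and any host for it also forces $(A_m,\prec)$. Together with Theorem 1, this gives the following.

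**Theorem 3.** *For every fixed $s\ge2$, the maximum of $R(P,\prec)$ over all $n$-element ordered posets with at most $s$ types is $\Omega(n^2/\log n)$ and $O(n^2)$. Without a restriction on the number of types,*
$$\Omega(n^2/\log n)\le R(n)\le 8n^3.$$

## 5 Posets of Height Two

The proof of Theorem 2 relies on the pattern having long chains. We now show that hosts can be much larger than the pattern even when its height is two.

Let $d=\lceil\log_2m\rceil$. The poset $C_m$ has elements $x_1,\dots,x_m$ and $y_1,\dots,y_d$. Its only relations are $y_j<x_i$ whenever the $j$th binary digit of $i-1$ is $1$. We give it the linear extension
$$y_1\prec\dots\prec y_d\prec x_1\prec\dots\prec x_m.$$
The elements $x_i$ form an antichain, and each of them is identified by its relations to the elements $y_j$.

**Theorem 4.** *For all sufficiently large $m$, we have $R(C_m,\prec)>m^{3/2}/11$.*

We first remove the long chains from the host, and then shuffle each level of what remains. The count in the last step adapts the usual first-moment bound for increasing subsequences of a random permutation [6].

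*Proof.* Let $Q$ be a nonempty poset with $N\le m^{3/2}/11$ elements, and let $k=\lceil m/2\rceil$. Repeatedly delete a chain with more than $2N/m$ elements, until no such chain is left. Fewer than $m/2$ chains are deleted, and each of them meets an antichain in at most one element. Hence every antichain of size $m$ in $Q$ has at least $k$ elements in the remaining subposet $U$.

The height $H$ of $U$ is at most $2N/m$. As in Mirsky's theorem [8], partition $U$ into antichains $U_1,\dots,U_H$, where $U_\ell$ consists of the elements at which a longest chain of $U$ ending there has $\ell$ elements. Write $N_\ell=|U_\ell|$. List $U_1,\dots,U_H$ in this order, permuting each of them independently and uniformly at random. This is a linear extension of $U$, and by Lemma 1 it extends to a linear extension $\prec'$ of $Q$.

Fix a tuple $\mathbf y=(y_1,\dots,y_d)\in Q^d$. Label each $u\in U$ by the integer whose $j$th binary digit is $1$ exactly when $y_j<u$. Call a subset of $U$ *increasing* if its labels strictly increase along $\prec'$. A copy of $(C_m,\prec)$ that uses the tuple $\mathbf y$ gives an increasing subset of size $k$, consisting of images of elements $x_i$.

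A fixed set with $k_\ell$ elements in $U_\ell$ for each $\ell$ is increasing with probability at most $\prod_\ell 1/k_\ell!$. The expected number of increasing subsets of size $k$ is therefore at most
$$
\begin{aligned}
\sum_{k_1+\dots+k_H=k}\ \prod_{\ell}\frac{N_\ell^{k_\ell}}{(k_\ell!)^2}
&\le\left(\sum_{k_1+\dots+k_H=k}\ \prod_{\ell}\frac{N_\ell^{k_\ell/2}}{k_\ell!}\right)^2\\
&=\frac{\left(\sum_\ell\sqrt{N_\ell}\right)^{2k}}{(k!)^2}\\
&\le\left(\frac{e^2HN}{k^2}\right)^k\\
&\le\left(\frac{8e^2N^2}{m^3}\right)^k\le 2^{-k}.
\end{aligned}
$$
The second line is the multinomial theorem. The third uses the Cauchy–Schwarz inequality and $k!\ge(k/e)^k$. The last uses $H\le 2N/m$, $k\ge m/2$ and $8e^2/121<1/2$.

There are $N^d$ tuples $\mathbf y$, and $N^d\,2^{-k}<1$ when $m$ is sufficiently large. Hence, for some choice of the permutations, no tuple has an increasing subset of size $k$. The corresponding linear extension of $Q$ contains no copy of $(C_m,\prec)$. ∎

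Since $C_m$ has $m+\lceil\log_2m\rceil$ elements, this is an $\Omega(n^{3/2})$ lower bound in terms of the size $n$ of the pattern.

## 6 Conclusion

We have shown that the ordering property of posets holds with hosts of polynomial size. Every linear extension of an $n$-element poset can be forced by an explicit poset with at most $8n^3$ elements. For a bounded number of types, $O(n^2)$ elements suffice, and this is optimal up to a logarithmic factor. For height two, $\Omega(n^{3/2})$ elements can be necessary.

Several questions remain. The first is the exponent of $R(n)$, which we have only placed between $2$ and $3$. The third factor of $n$ in our construction comes from putting all of $P$ on every rung, and we do not know whether it can be avoided. The second is whether the logarithm in Theorem 2 can be removed. Lastly, it would be interesting to find the right order of magnitude for natural classes such as posets of height two, posets of bounded width, and interval orders.
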